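\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{times}

\spnewtheorem{numclaim}{Claim}{\itshape}{\rmfamily}
\newcommand{\drawleader}[5]{%
  \draw[#1,thick] (#3,#2) -- (22,#2) node[right] {$#4$};
  \foreach \px/\py in {#5} {
    \draw[#1] (\px,\py) -- (\px,#2);
    \fill[#1] (\px,\py) circle[radius=1.6pt];}}

\begin{document}

\title{A Short Hardness Proof for\\ Boundary Labeling with Backbones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a backbone labeling, all points of one color are joined by vertical
segments to a horizontal backbone that ends in their common label.
Bekos et al.\ showed that crossing minimization is NP-complete if the
backbones are finite and the order of the labels is flexible. We give
a short proof of this theorem by a direct reduction from
\textsc{Max-Cut}. It has one gadget, uses two colors per vertex and
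one point per edge, and produces points in general position.
\end{abstract}

\section{Introduction}

\emph{Boundary labeling}~\cite{BKSW07} keeps the text of an
illustration outside the picture and ties it to the features by lines
called \emph{leaders}. In the \emph{many-to-one} version of Lin et
al.~\cite{LKY08}, several features may share a label. Bekos et
al.~\cite{B13,B15} proposed to serve all features of a label by one
horizontal \emph{backbone}. They gave polynomial-time algorithms for
crossing-free labelings with few labels or short leaders, and for
crossing minimization when the order of the labels is prescribed. For
the wider area, see the survey by Bekos et al.~\cite{BNN19}.

The hardness theorem of that work~\cite[Theorem~8]{B13} states that
crossing minimization with finite backbones becomes NP-complete once
the order may be chosen freely. Its proof, the only one we know of,
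starts from the Fixed Linear Crossing Number problem for
matchings~\cite{MNKF90}. Each of the $m$ edges is represented by five
blockers and a side selector. All of these are held in place by range
restrictors, which are in turn built from guards. The instance has
$\Omega(m^5)$ colors, and its crossings are counted in four classes.

Hardness is also known in two neighboring models. Eschbach et
al.~\cite{EGB06} proved it for assigning hyperedges to tracks between
two layers, and Bruckdorfer et al.~\cite{BKKP15} for a version of
crossing-free bus embedding. In the former the horizontal segments are
confined between the two layers, and in the latter they do not extend
to the boundary. A backbone, in contrast, always reaches the boundary
and may pass above or below all points.

\subsection{Our Contribution}

We reprove the theorem of Bekos et al.\ (Section~\ref{sec:cross}),
assuming only that \textsc{Max-Cut} is NP-complete. The idea is to let
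all backbones escape from the points rather than to hold them in
place. Each vertex has two colors, and one of its backbones has to run
above a horizontal strip and the other below. A segment that leaves
the strip then passes exactly one of the two heights, whichever way it
goes. Its number of crossings depends on the choice made at a vertex
only if it lies between the left ends of the two backbones of that
vertex. One point in such a position encodes an edge.

Two ingredients come from~\cite{B13}: a binary choice is represented
by a backbone above or below the x-axis, and our gadget is their
blocker without its range restrictor. Related devices occur in other
reductions from \textsc{Max-Cut}. Klawitter and Stumpf~\cite{KS20}
charge one crossing per uncut edge and enforce structure by heavy
bundles. Adhikary et al.~\cite{ABMR20} force two groups of intervals
to opposite sides of a cut and use intervals that meet only one group.
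We use no result of these papers.

\subsection{Problem Definition}

The input is a set of $n$ colored points in an axis-parallel rectangle
$R$, with pairwise distinct x-coordinates and pairwise distinct
y-coordinates, and an integer $Y$. A \emph{labeling} has one label per
color and assigns a height $y(c)$ in $R$ to each color $c$.
\emph{Backbone~$c$} is the horizontal segment at this height from the
leftmost point of color $c$ to the right side of $R$. Backbones must
not overlap, so the heights are distinct, but their order is
arbitrary. Every point is joined to the backbone of its color by a
vertical \emph{segment}.

We say that backbone $d$ \emph{reaches} a point $p$ if its x-range
contains $x(p)$. The segment of a point $p$ of color $c\ne d$
\emph{crosses} backbone $d$ if this backbone reaches $p$ and $y(d)$
lies strictly between $y(p)$ and $y(c)$. It will not matter how one
treats a backbone that runs through a point of another color: our
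lower bound counts only proper crossings, and the labelings we
construct have no such contact.

As in the hardness proof of~\cite{B13}, all labels are on the right.
Corollary~\ref{cor:sides} covers the case that each label may choose
between the left and the right side.

\section{Crossing Minimization}\label{sec:cross}

\subsection{Labels on One Side}

We first describe the gadget. Let $S$ be the strip $-1\le y\le 1$. A
\emph{bundle} of color $c$ and size $M$ consists of $2M$ points of
color $c$, of which $M$ lie above $S$ and $M$ lie below $S$.

\begin{lemma}\label{lem:bundle}
Suppose that a labeling has fewer than $M$ crossings and that backbone
$d$ reaches all points of a bundle of color $c\neq d$ and size $M$. If
$y(d)<y(c)$, then backbone $d$ lies below $S$. If $y(d)>y(c)$, then it
lies above $S$.
\end{lemma}
\begin{proof}
If $-1\le y(d)<y(c)$, then the segments of the $M$ lower points of the
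bundle all cross backbone $d$. The second statement is symmetric.\qed
\end{proof}

\begin{theorem}\label{thm:main}
For finite backbones, one label per color and a flexible order of the
labels, it is NP-complete to decide whether a given colored point set
has a labeling with at most $Y$ crossings.
\end{theorem}
\begin{proof}
Let $G=(V,E)$ be a simple graph with $V=\{1,\dots,N\}$. For
$A\subseteq V$, let $u(A)$ be the number of \emph{uncut} edges, that
is, edges with both ends or no end in $A$. Given $G$ and an integer
$0\le Z\le|E|$, it is NP-complete to decide whether $u(A)\le Z$ for
some $A$; this is unweighted \textsc{Max-Cut}~\cite{GJS76}. We write
every edge as $ij$ with $i<j$ and set
\[
  X=\sum_{ij\in E}(j-i-1),\qquad Y=X+Z,\qquad M=Y+1 .
\]

Vertex $j$ gets two colors $j$ and $\bar\jmath$, both of
\emph{index}~$j$. The points form blocks $B_1,\dots,B_N$, placed from
left to right; see Fig.~\ref{fig:reduction}. Block $B_j$ contains,
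again from left to right,
\begin{enumerate}[(a)]
\item one point of color $j$ in $S$,
\item for each edge $ij$ with $i<j$, an \emph{edge point} $p_{ij}$ of
      color $i$ in $S$,
\item a bundle of color $\bar\jmath$ and size $M$,
\item a bundle of color $j$ and size $M$.
\end{enumerate}
Thus backbone $j$ begins at (a), and backbone $\bar\jmath$ begins at
the first point of (c).

There are $n=N+|E|+4NM=O(N^4)$ points. We put the $t$-th point from
the left at $(t,\,h+\frac{t}{n+1})$, where $h=0$, $1$ or $-2$ for a
point in, above or below $S$, respectively. No two points share an x-
or a y-coordinate, and all points satisfy $|y|<2$. With
$R=[0,n+1]\times[-N-3,N+3]$, the instance is complete. It can be
computed in polynomial time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.48cm,y=0.36cm]
  \fill[black!10] (0,-1) rectangle (22,1);
  \draw (0,-6) rectangle (22,6);
  \draw[dotted] (6,-6) -- (6,6) (12,-6) -- (12,6);
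  \node[above] at (3,6) {$B_1$};
  \node[above] at (9,6) {$B_2$};
  \node[above] at (17,6) {$B_3$};
  \node[left] at (0,0) {$S$};
  \drawleader{red}{5}{1}{1}{1/0,4/1.5,5/-1.5,14.2/0.3}
  \drawleader{orange}{-5}{2}{\bar 1}{2/1.5,3/-1.5}
  \drawleader{blue}{-4}{7}{2}{7/0,10/1.5,11/-1.5,16.2/-0.3}
  \drawleader{cyan}{4}{8}{\bar 2}{8/1.5,9/-1.5}
  \drawleader{green!50!black}{3}{13}{3}{13/0,20/1.5,21/-1.5}
  \drawleader{violet}{-3}{18}{\bar 3}{18/1.5,19/-1.5}
  \node[below] at (14.2,0.3) {$p_{13}$};
  \node[above] at (16.2,-0.3) {$p_{23}$};
  \draw (14.2,3) circle[radius=3pt];
  \draw (14.2,4) circle[radius=3pt];
\end{tikzpicture}
\caption{Sketch of the instance for the edges $13$ and $23$, labeled
according to $A=\{1,3\}$. Each bundle is shown as two points. The
segment of $p_{13}$ has one forced crossing, with backbone $\bar 2$,
and one with backbone $3$ because its edge is uncut.}
\label{fig:reduction}
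\end{figure}

Call a labeling \emph{nested} if (i)~for every $j$, one of the
backbones $j$ and $\bar\jmath$ lies above $S$ and the other below $S$,
and (ii)~of two backbones on the same side of $S$, the one with the
larger index is closer to $S$.

\begin{numclaim}\label{clm:nested}
Every labeling with at most $Y$ crossings is nested.
\end{numclaim}
\begin{proof}
Each of the backbones $j$ and $\bar\jmath$ reaches the bundle of the
other color. By Lemma~\ref{lem:bundle}, the lower one lies below $S$
and the upper one above $S$, which is~(i). For (ii), let $d$ have a
smaller index than $c$, so that backbone $d$ reaches the bundle of
$c$. If both backbones lie above $S$, the lemma excludes $y(d)<y(c)$.
If both lie below $S$, it excludes $y(d)>y(c)$.\qed
\end{proof}

\begin{numclaim}\label{clm:count}
In a nested labeling, let $A$ be the set of vertices $j$ for which
backbone $j$ lies above $S$. Then the segments of the edge points have
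exactly $X+u(A)$ crossings.
\end{numclaim}
\begin{proof}
On its way from $S$ to backbone $i$, the segment of $p_{ij}$ passes
the height of exactly one backbone of each index $\ell>i$, and of no
other backbone. This backbone reaches $p_{ij}$ if $\ell<j$, and it
does not if $\ell>j$. For $\ell=j$, it reaches $p_{ij}$ if and only if
its color is $j$ rather than $\bar\jmath$, that is, if and only if
backbones $i$ and $j$ lie on the same side of $S$. So the segment has
$j-i-1$ crossings, plus one if $ij$ is uncut. Summing over the edges
gives $X+u(A)$.\qed
\end{proof}

By the two claims, a labeling with at most $Y=X+Z$ crossings yields a
set $A$ with $u(A)\le Z$. Conversely, given such a set, choose
\begin{equation}\label{eq:heights}
  y(j)=-y(\bar\jmath)=
  \begin{cases}
    N+3-j    & \text{if } j\in A,\\
    -(N+3-j) & \text{otherwise.}
  \end{cases}
\end{equation}
This labeling is nested, and all its backbones satisfy $|y|\ge3$. A
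point of $B_j$ that is not an edge point has a color of index $j$. Its
segment therefore passes only the heights of backbones of larger
index, and these begin to the right of $B_j$. Hence only the segments
of edge points have crossings, and by Claim~\ref{clm:count} they have
$X+u(A)\le Y$ of them. This proves NP-hardness.

Finally, the crossings of a labeling are determined by the vertical
order of the backbones, the points and the horizontal sides of $R$. We
can guess this order and count the crossings in polynomial time, so
the problem is in NP.\qed
\end{proof}

\subsection{Labels on Either Side}

The general model of~\cite{B13} also admits labels on the left side of
$R$. The backbone of such a label extends from that side to the
rightmost point of its color. One more block takes care of this
freedom.

\begin{corollary}\label{cor:sides}
The problem remains NP-complete if each label may be placed on the
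left or on the right side of $R$.
\end{corollary}
\begin{proof}
Append a block $B_{N+1}$ with one point of each color in $S$, in the
order $1,\bar1,2,\bar2,\dots,N,\bar N$. Use $Y=X+Z+N(N-1)$ and
$M=Y+1$, and assign coordinates as before. Wherever its label is, a
backbone reaches everything between the leftmost point of its color
and the new point of its color. All these ranges overlap, so the
heights are still distinct.

Consider a labeling with at most $Y$ crossings. The proof of
Claim~\ref{clm:nested} applies unchanged, and the $X+u(A)$ crossings
found in Claim~\ref{clm:count} still occur. In addition, the segment
of each of the two new points of index $i$ crosses one backbone of
every index $\ell>i$. This adds $2\sum_{i=1}^N(N-i)=N(N-1)$ crossings,
so $u(A)\le Z$. Conversely, with all labels on the right and the
heights~\eqref{eq:heights}, there are no crossings other than these.
For membership in NP, we also guess the side of each label.\qed
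\end{proof}

\end{document}
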